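\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\bY}{\mathbf Y}
\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\hS}{\widehat\Sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{{\mathrm F}}
\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{range}
\DeclareMathOperator{\rank}{rank}

\title{Random-Walk Priors and Minimax Posterior Contraction\\ for Sparse Spiked Covariance Matrices}
\author{Claude}
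\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct an explicit prior for the sparse spiked covariance model whose posterior contracts at the minimax rate in spectral norm. For the principal subspace, the same posterior is minimax in the spectral norm, the Frobenius norm and every Schatten norm between them. The prior does not depend on the sparsity $s$, the rank $r$ or the sizes of the spikes. The only assumption is $s\log(ep/s)\le cn$, where $p$ is the dimension and $n$ the sample size. Earlier spectral rates were optimal only for small rank, or under a minimum signal strength condition and a much larger sample size. We show that this limitation is real: the usual priors that select rows of the loading matrix can miss the minimax rate by a factor $\sqrt r$. Our prior is a penalized law of a geometrically stopped random walk. In any model, posterior draws under such a prior are approximate local maximizers of the penalized likelihood. This property replaces tests, prior mass conditions and normal approximations in the analysis.
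\end{abstract}

\tableofcontents

\section{Introduction}

The sparse spiked covariance model \citep{JL09} is the standard setting for principal component analysis in high dimensions. One observes $n$ independent $\mathrm N(0,\Sigma_0)$ vectors in $\R^p$, where $\Sigma_0-I$ is positive semidefinite, has rank $r$, and has at most $s$ nonzero rows. The minimax rates are known \citep{VL13,CMW13,CMW15}. When the spikes are of order one and $s\ge2r$, the squared error for the principal subspace is of order
\[
\frac{s\log(ep/s)}{n}\quad\text{in spectral norm},\qquad
\frac{rs+s\log(ep/s)}{n}\quad\text{in Frobenius norm}.
\]
The first rate does not depend on the rank.

It has been hard to attain this rate with a posterior distribution. The prior mass and testing method of \citet{GGV00} is suited to the intrinsic metric of a model, which here is of Frobenius type. Other losses need other arguments \citep{GN11,C14,HRS15}. The survey of \citet[Section 6.4]{M26} lists non-intrinsic losses as a major open problem and names the operator norm in covariance estimation as an example. In sparse factor models, the spectral rates of \citet{P14}, \citet{GZ15} and \citet{OLK23} grow with $r$. Those of \citet{XXPC18} and \citet{NN21} require $r\log n\lesssim\log p$, in which case the two rates above agree up to the form of the logarithm.

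The closest work is that of \citet{X21}, developed further in \citet{X24}. Using a Cayley parameterization and a normal approximation to the posterior, \citet[Theorem 4.1]{X21} obtains the rate $\sqrt{s\log p/n}$ for large rank. That theorem assumes that $r$ is known, that the spikes are bounded above and below, and that $n\gg(r^2s^2\log n+rs^2\log p)^3$. It also assumes that every nonzero row of the Cayley coordinate has norm much larger than $\sqrt{(rs\log n+s\log p)/n}$, so that the posterior misses no relevant variable. The minimax problem has none of these restrictions.

This paper gives a prior that solves the unrestricted problem, and explains why the usual priors do not.
\begin{enumerate}
\item \emph{Local optimality.} Run a Markov chain on the parameter space for a geometric number of steps and take its final state as the prior. Then a posterior draw cannot be improved much by any likely move of the chain (Theorem \ref{thm:local}). This holds in every dominated model and for every data set.
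\item \emph{Minimax contraction.} We specify a chain on spiked matrices that depends only on $n$ and $p$. If $s\log(ep/s)\le cn$, the posterior attains the rank-free spectral rate, with no other condition on $\Sigma_0$ (Theorem \ref{thm:main}). It attains the Frobenius rate at the same time, with no extra $\log n$ (Theorem \ref{thm:frob}). The resulting rates for the covariance matrix in spectral norm, for the principal subspace and for rank detection have the optimal dependence on the size of the spikes (Section \ref{sec:app}).
\item \emph{Failure of row selection.} For the prior of \citet{X21}, and for spike-and-slab priors on the rows of a loading matrix, the spectral error can be of order $\sqrt{rs\log n/n}$ (Theorem \ref{thm:lower}). So the signal strength condition in \citet{X21} cannot be removed.
\end{enumerate}

Several ingredients have precedents. Comparing the posterior mass of a bad set with that of an improved copy is the idea behind the sieve theorem of \citet{HRS15}. Here the comparison is built into the prior, through the elementary fact that a Green measure is excessive. The local optimality condition that results is a Bayesian counterpart of the residual test defining the estimator of \citet{CMW15}, and of the Dantzig selector \citep{CT07}. Our penalty on the support follows \citet{CV12}. The lower bound uses the prior mass method of \citet{C08}.

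Section \ref{sec:prelim} sets up the notation and defines the prior. Section \ref{sec:main} states the main results and Section \ref{sec:app} applies them to three estimation problems. Section \ref{sec:disc} discusses limitations. All proofs are in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations and definitions}

Let $[p]=\{1,\dots,p\}$. For $T\subset[p]$, $\R^T$ is the space of vectors supported in $T$, and $M_{TT}$ is a principal submatrix of $M$. The singular values of $M$ are $\sigma_1(M)\ge\sigma_2(M)\ge\cdots$, padded with zeros. We write $\|M\|$, $\|M\|_\F$ and $\|M\|_{S_q}$ for the spectral, Frobenius and Schatten norms, and $\langle\cdot,\cdot\rangle$ for the trace inner product. The positive and negative parts of a symmetric $M$ are $M_+,M_-\succeq0$. We also use the norms
\begin{equation}\label{eq:kyfan}
\|M\|_{(k)}=\Big\{\sum_{j\le k}\sigma_j^2(M)\Big\}^{1/2},\qquad\text{which satisfy}\quad \|M\|_{(k)}^2\le(1+k/k')\|M\|_{(k')}^2 .
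\end{equation}

The parameter space is the set $\mathscr S$ of symmetric $p\times p$ matrices $\Sigma\succeq I$. The \emph{spikes} $a_1(\Sigma)\ge\dots\ge a_p(\Sigma)\ge0$ are the eigenvalues of $\Sigma-I$. We fix a Borel choice of corresponding orthonormal eigenvectors $v_i(\Sigma)$. The \emph{support} $S(\Sigma)$ is the set of indices of the nonzero rows of $\Sigma-I$. For $1\le r\le s\le p$, let
\[
\Theta(s,r)=\{\Sigma\in\mathscr S:\ |S(\Sigma)|\le s,\ \rank(\Sigma-I)\le r\}.
\]
The data $\bY=(y_1,\dots,y_n)$ are independent $\mathrm N(0,\Sigma_0)$ vectors, and $\EE_0$ is the expectation under this law. We put $\lambda_i=a_i(\Sigma_0)$ and $\hS=n^{-1}\sum_iy_iy_i^\top$. The log-likelihood is
\[
\ell(\Sigma)=-\tfrac n2\{\log\det\Sigma+\tr(\Sigma^{-1}\hS)\},
\]
which is at most $0$ on $\mathscr S$. We write $\PP$ for the joint law of the data and a draw $\Sigma$ from the posterior. Thus $\PP(\Sigma\in B)=\EE_0\Pi(B\mid\bY)$.

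Finally, let $f(0)=0$ and
\[
f(h)=h\log\frac{ep}{h},\qquad \eps=\sqrt{\frac{f(s)}n},\qquad L=\Big\lceil\log\frac{ep}s\Big\rceil .
\]
The function $f$ is increasing on $[0,p]$, and $f(h)\ge\max\{h,\log(ep)\}$ for $h\ge1$. Also $f(|T\cup T'|)\le f(|T|)+f(|T'|)$ and $f(s)\le sL\le2f(s)$. Since $\binom ph\le e^{f(h)}$,
\begin{equation}\label{eq:sum}
\sum_{\emptyset\ne T\subset[p]}e^{-2f(|T|)}\le1 .
\end{equation}

\subsection{Random-walk priors}

Consider any measurable parameter space. Let $\nu$ be a probability measure on it, $Q$ a Markov kernel, and $\pen$ a measurable function with values in $[0,\infty)$. The associated \emph{random-walk prior} is
\begin{equation}\label{eq:prior}
\Pi(d\theta)\propto e^{-\pen(\theta)}\,G(d\theta),\qquad G=\sum_{j\ge0}2^{-j-1}\nu Q^j .
\end{equation}
To sample from it, start the chain from $\nu$ and stop before each step with probability $1/2$. Accept the final state with probability $e^{-\pen}$, and otherwise start again.

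\subsection{A random walk on sparse spiked matrices}\label{sec:walk}

A \emph{staircase} for a subspace $\cU\subset\R^p$ consists of nested sets $R_1\subset\dots\subset R_J\subset[p]$ and vectors $b_i\in\R^{R_i}$ whose span contains $\cU$. Let $\psi(\cU)$ be the least value of $\sum_i|R_i|$ over all staircases, and put $\psi(\Sigma)=\psi(\ran(\Sigma-I))$. This counts the loadings needed to represent $\Sigma$ by correlated factors with nested supports. It is close to the sum of the generalized Hamming weights of \citet{W91}. Its level sets are semialgebraic, hence Borel. Two properties are immediate.
\begin{itemize}
\item[(P1)] $\psi$ does not increase on passing to a subspace, or to the image under a coordinate projection. If $\cU\subset\R^T$, there is an optimal staircase with $R_J\subset T$.
\item[(P2)] If $\cU,\cU'\subset\R^T$, then $\psi(\cU+\cU')\le\psi(\cU)+|T|\dim\cU'$.
\end{itemize}
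For a fixed constant $\alpha\ge0$ we take
\[
\pen(\Sigma)=f(|S(\Sigma)|)+\alpha\,\psi(\Sigma).
\]

One step of the walk begins with three independent draws. These are a nonempty set $T\subset[p]$, with probability proportional to $e^{-2f(|T|)}$, and integers $k,m\ge1$, with probabilities $2^{-k}$ and $2^{-m}$. By \eqref{eq:sum}, $T$ has probability at least $e^{-2f(|T|)}$. Put $t=\min\{\sqrt{m/n},1/2\}$.

An \emph{update of width $k$ along a subspace $\cU$} is defined as follows. In the space of $p\times k$ matrices with columns in $\cU$, draw $X_1$ uniformly from the spectral unit ball and, independently, $X_2$ uniformly from the Frobenius unit ball. Set
\begin{equation}\label{eq:update}
H=\frac t2\,(X_1X_2^\top+X_2X_1^\top),\qquad \widetilde\Sigma=\Sigma^{1/2}(I+H)^{-1}\Sigma^{1/2}.
\end{equation}
Note that $\|H\|_\F\le t\le1/2$. The new state is $\widetilde\Sigma$ with all eigenvalues below one raised to one. If $\cU=\{0\}$, the state does not change.

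The kernel $Q$ makes one of the following four moves, each with probability $1/4$.
\begin{itemize}
\item[M1] (Sparse update) An update of width $k$ along $\R^T$.
\item[M2] (Leading update) An update of width $1$ along the span of the $v_i(\Sigma)$ with $i\le k$ and $a_i(\Sigma)>1$.
\item[M3] (Row deletion) Move to $\Sigma_{|T}$, which agrees with $\Sigma$ on $T\times T$ and with $I$ elsewhere.
\item[M4] (Spike deletion) Move to $\Sigma^{[k]}=I+\sum_{i\le\min(k,p)}a_i(\Sigma)v_i(\Sigma)v_i(\Sigma)^\top$.
\end{itemize}
All four moves preserve $\mathscr S$. Except in Theorems \ref{thm:local} and \ref{thm:lower}, $\Pi$ denotes the prior \eqref{eq:prior} with this kernel and penalty. The initial law $\nu$ on $\mathscr S$ is arbitrary. It can be the point mass at $I$, or it can carry subjective information. The constants $c,C>0$ depend only on $\alpha$ and may change from line to line.

\section{Main results}\label{sec:main}

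\subsection{The local optimality theorem}

\begin{theorem}\label{thm:local}
Consider a dominated model with finite log-likelihood $\ell$, and a prior of the form \eqref{eq:prior}. Fix data with $\int e^{\ell-\pen}dG<\infty$. Define
\[
\mathrm{gain}(\theta,\theta')=\ell(\theta')-\ell(\theta)-\pen(\theta')+\pen(\theta),\qquad
Z(\theta)=\int e^{\mathrm{gain}(\theta,\theta')}Q(\theta,d\theta').
\]
Then $\int Z\,d\Pi(\cdot\mid\bY)\le2$. Hence, for $x\ge0$, the set $\cL_x=\{Z\le2e^x\}$ has posterior probability at least $1-e^{-x}$. For every $\theta\in\cL_x$ and every measurable $B$,
\begin{equation}\label{eq:cert}
\inf_{\theta'\in B}\mathrm{gain}(\theta,\theta')\le x+\log\frac{2}{Q(\theta,B)} .
\end{equation}
\end{theorem}

\begin{remark}
Inequality \eqref{eq:cert} holds for all $B$ at once, so $B$ may depend on the draw, the data and the truth. It bounds the score in a given direction by the cost of a step in that direction. The moves can therefore be chosen to match the loss, whether or not the loss is intrinsic. No lower bound on the prior mass near the truth is needed.
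\end{remark}

\subsection{Posterior contraction theorems}

We measure the error of a draw by
\[
\Delta=\Sigma_0^{-1/2}\,\Sigma\,\Sigma_0^{-1/2}-I .
\]
Its Frobenius norm is, locally, the Fisher information metric. If $\lambda_1$ is bounded, each norm of $\Delta$ considered below is comparable to the same norm of $\Sigma-\Sigma_0$.

\begin{theorem}\label{thm:main}
Let $\alpha\ge0$, $\Sigma_0\in\Theta(s,r)$ and $s\log(ep/s)\le cn$. With $\PP$-probability at least $1-Ce^{-2f(s)}$,
\[
|S(\Sigma)|\le20s\qquad\text{and}\qquad \|\Delta\|\le\|\Delta\|_{(L)}\le C\sqrt{\frac{s\log(ep/s)}n}.
\]
\end{theorem}

For bounded spikes, the condition on $n$ is necessary for consistent estimation. The rank may be as large as $s$, and the rows and spikes may be arbitrarily small or large. With a large enough penalty, the same posterior is also optimal in the intrinsic metric.

\begin{theorem}\label{thm:frob}
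Under the assumptions of Theorem \ref{thm:main}, let $\alpha\ge4\cdot10^4$. With $\PP$-probability at least $1-C/p$, we have $\psi(\Sigma)\le C\{rs+f(s)\}$ and
\[
\|\Delta\|_{S_q}\le C\bigg\{\sqrt{\frac{s\log(ep/s)}n}+r^{1/q}\sqrt{\frac sn}\bigg\}\qquad\text{for all }q\in[2,\infty].
\]
In particular, $\|\Delta\|_\F^2\le C\{rs+s\log(ep/s)\}/n$.
\end{theorem}

Exact sparsity is not essential for the spectral bound.

\begin{corollary}\label{cor:approx}
Let $\alpha\ge0$ and $f(s)\le cn$. Let $\Sigma_0$ be any positive definite matrix such that $\|\Sigma_1^{-1/2}\Sigma_0\Sigma_1^{-1/2}-I\|_\F\le\eps$ for some $\Sigma_1\in\Theta(s,s)$. Then $\|\Delta\|\le C\eps$ with $\PP$-probability at least $1-Ce^{-f(s)/2}$.
\end{corollary}

\subsection{Suboptimality of row-selection priors}

Consider the following priors, both of which are given the true rank $r$.
\begin{itemize}
\item[(a)] The prior of \citet[Section 4.1]{X21}. Here $\Sigma=I+U(A)MU(A)^\top$, where $U(A)$ is the Cayley transform of $A\in\R^{(p-r)\times r}$. The matrix $U(0)$ consists of the first $r$ coordinate vectors, and row $r+j$ of $U(A)$ vanishes exactly when row $j$ of $A$ does. The probability that $A$ has $h$ nonzero rows is proportional to $n^{-rh}(p-r)^{-ah}$, with $a>0$. Independently, $M$ has density proportional to $\exp(-2\|\mathrm{vech}\,M\|_1)$ on the positive definite matrices.
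\item[(b)] A spike-and-slab prior $\Sigma=I+BB^\top$ with $B\in\R^{p\times r}$. The row support of $B$ has any law that gives mass at least $p^{-Kr}$ to $[r]$, where $K\ge1$ is a constant. Given the support, the nonzero rows are independent with a density $g$ such that $g\le K^r$ everywhere and $g\ge n^{-Kr}$ on the centered ball of radius $2$.
\end{itemize}
Class (b) includes Gaussian and Laplace slabs of fixed scale with the usual priors on the support, as in \citet[Section 4.2]{GZ15} and \citet{NN21}.

\begin{theorem}\label{thm:lower}
There are $C_0,n_0$ depending only on $K$ with the following property. Suppose that $n\ge n_0$, $p\ge s\ge C_0(r+\log p/\log n)$ and $rs\log n\le n$. Then there is $\Sigma_0\in\Theta(s,r)$ with $\lambda_1=\lambda_r=1$ such that, for the priors (a) and (b),
\[
\EE_0\Pi\bigg(\|\Sigma-\Sigma_0\|\le\frac1{40}\sqrt{\frac{rs\log n}n}\ \bigg|\ \bY\bigg)\le\frac{C_0}{rs\log n}.
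\]
For (a), the same bound holds with the spectral sine-theta distance between the principal subspaces in place of $\|\Sigma-\Sigma_0\|$.
\end{theorem}

\begin{remark}
Take $p=n^2$, $r\asymp n^{1/20}$ and $s$ a large multiple of $r$. These priors then miss the minimax rate by a factor of order $\sqrt r$. The matrix $\Sigma_0$ in the proof satisfies Assumptions A1--A4 of \citet{X21}, and violates only the signal strength condition A5. The cause is that each selected row costs about $r\log n$ in log prior mass. Weaker rows are dropped, and if they all load on one factor, their errors add up in spectral norm. Move M1 can attach a group of rows to one factor at a total cost of order $f(s)$, whatever the rank.
\end{remark}

\section{Applications}\label{sec:app}

Throughout this section, $\alpha\ge0$, $\Sigma_0\in\Theta(s,r)$ and $f(s)\le cn$.

\subsection{Covariance estimation in spectral norm}

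\begin{theorem}\label{thm:cov}
For $1\le x\le f(s)$, with $\PP$-probability at least $1-Ce^{-x}$,
\[
\|\Sigma-\Sigma_0\|^2\le C\bigg\{\frac{(1+\lambda_1)\,s\log(ep/s)}n+\frac{\lambda_1^2(r+x)}n\bigg\}.
\]
\end{theorem}

\begin{remark}
By \citet[Theorem 4]{CMW15}, the minimax squared risk over $\Theta(s,r)\cap\{\lambda_1\le\lambda\}$ is at least a constant times $\min\{(1+\lambda)f(s)/n+\lambda^2r/n,\ \lambda^2\}$. Theorem \ref{thm:cov} attains this rate for every $\lambda\ge\eps$. For smaller $\lambda$, the constant estimator $I$ is already rate optimal.
\end{remark}

\subsection{Principal subspace estimation}

Suppose $\lambda_r>0$. Let $V=[v_1(\Sigma),\dots,v_r(\Sigma)]$, and define $V_0$ in the same way from $\Sigma_0$. The singular values of $\sin\Theta(V,V_0)$ are those of $(I-V_0V_0^\top)V$. Put $\kappa=\sqrt{1+\lambda_r}/\lambda_r$.

\begin{theorem}\label{thm:sub}
With $\PP$-probability at least $1-Ce^{-2f(s)}$,
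\[
\|\sin\Theta(V,V_0)\|_{S_q}\le C\kappa\bigg\{\sqrt{\frac{s\log(ep/s)}n}+r^{1/q}\sqrt{\frac sn}\bigg\}\qquad\text{for all }q\in[2,\infty].
\]
\end{theorem}

\begin{remark}
Let $s\ge2r$ and $\lambda_1\asymp\lambda_r$. The minimax squared risk is at least a constant times $\min\{\kappa^2f(s)/n,1\}$ for $q=\infty$ \citep[Theorem 4]{CMW15}. It is at least a constant times $\min\{\kappa^2(rs+f(s))/n,1\}$ for $q=2$ \citep[Theorem 3]{CMW13}. A matrix of rank at most $r$ satisfies $\|M\|_{S_q}\ge\max\{\|M\|,r^{1/q-1/2}\|M\|_\F\}$. So Theorem \ref{thm:sub} is optimal for $q=\infty$, and for all $q\in[2,\infty]$ whenever the Frobenius rate is bounded. The spectral estimator of \citet{CMW15} takes $s$ as an input, and its subspace guarantee assumes that $\lambda_1/\lambda_r$ is bounded. Neither is needed here.
\end{remark}

\subsection{Rank detection}

The dimension $r$ used in Theorem \ref{thm:sub} can be read from the draw itself.

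\begin{theorem}\label{thm:rank}
There is a constant $C_1$, depending only on $\alpha$, such that
\[
\widehat r(\Sigma)=\#\big\{i:\ a_i(\Sigma)>C_1\sqrt{f(|S(\Sigma)|)/n}\big\}
\]
has the following property. With $\PP$-probability at least $1-C/p$, we have $\widehat r(\Sigma)\le r$, with equality if $\lambda_r\ge C\eps$.
\end{theorem}

The threshold $\eps$ has the order of the rank detection boundary of \citet{CMW15}.

\section{Discussion}\label{sec:disc}

One prior is adaptively minimax for intrinsic and non-intrinsic losses in the sparse spiked model, while row-selection priors are not. Theorem \ref{thm:local} does not use the Gaussian structure. To apply it elsewhere, one needs moves that are cheap to describe and for which approximate local optimality forces a small loss. Sparse canonical correlation analysis and reduced-rank regression are natural candidates.

Our results have limits. The noise variance is known, as in \citet{X21}, and the step size depends on $n$. The constants have not been optimized. A draw may have more than $r$ nonzero spikes, although the extra ones are small. We make no claim about the cost of computing the posterior. Known reductions from planted clique \citep{BR13} suggest that no polynomial-time method can work at this sample size in all regimes.

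\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:local} and technical lemmas}

\begin{proof}[Proof of Theorem \ref{thm:local}]
By construction, $G=\frac12\nu+\frac12GQ$, so $GQ\le2G$. With $w=e^{\ell-\pen}$,
\[
\int Z\,d\Pi(\cdot\mid\bY)=\frac{\iint w(\theta')\,Q(\theta,d\theta')\,G(d\theta)}{\int w\,dG}\le2 .
\]
The bound on the posterior probability of $\cL_x$ is Markov's inequality. Inequality \eqref{eq:cert} follows by restricting the integral defining $Z(\theta)$ to $B$.
\end{proof}

For $\Sigma_0\in\Theta(s,r)$, fix a set $S_0\supset S(\Sigma_0)$ with $|S_0|=s$. Write $S=S(\Sigma)$, $a_i=a_i(\Sigma)$, $v_i=v_i(\Sigma)$, and let $P_0$ be the projection onto $\ran(\Sigma_0-I)$. Define
\[
N=I-\Sigma^{-1/2}\hS\Sigma^{-1/2},\qquad E=\Sigma_0^{-1/2}\hS\Sigma_0^{-1/2}-I,\qquad
\widetilde E_T=\Sigma_{0,TT}^{-1/2}\hS_{TT}\Sigma_{0,TT}^{-1/2}-I .
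\]
A \emph{Wishart error of dimension $h$} is a matrix $n^{-1}\sum_{i\le n}z_iz_i^\top-I$ with independent $z_i\sim\mathrm N(0,I_h)$. For fixed $T$, both $E_{TT}$ and $\widetilde E_T$ are Wishart errors. They coincide if $T\supset S_0$.

\begin{lemma}\label{lem:vol}
Let $P$ be the projection onto a subspace $\cU$ of dimension $h\ge1$, and let $M$ be symmetric. The matrix $H$ in an update of width $k$ along $\cU$ satisfies $\langle M,H\rangle\ge\frac t4\|PMP\|_{(k)}$ with probability at least $16^{-kh}$.
\end{lemma}

\begin{proof}
Let $\xi$ be uniform on a symmetric convex body $D\subset\R^d$. Let $\phi$ be a seminorm or a linear functional, maximized over $D$ at $\xi^*$. The set $\frac34\xi^*+\frac14D\subset D$ has probability $4^{-d}$, and $\phi\ge\phi(\xi^*)/2$ on it. Apply this with $d=kh$ to $X_1\mapsto\|PMX_1\|_\F$, whose maximum on the spectral ball is $\|PMP\|_{(k)}$. Given $X_1$, apply it again to $X_2\mapsto\langle PMX_1,X_2\rangle=\langle M,H\rangle/t$, whose maximum is $\|PMX_1\|_\F$.
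\end{proof}

\begin{lemma}\label{lem:noise}
If $W$ is a Wishart error of dimension $h$ and $kh\le m\le n/16$, then $\|W\|_{(k)}\le24\sqrt{m/n}$ with probability at least $1-e^{-m}$.
\end{lemma}

\begin{proof}
We use the inequality
\begin{equation}\label{eq:log}
\log(1+u)\ge u-u^2\qquad(|u|\le1/2).
\end{equation}
Let $t=\sqrt{m/n}\le1/4$. For a fixed symmetric $H$ with $\|H\|_\F\le t$, it gives
\[
\log\EE e^{n\langle W,H\rangle}=-n\tr H-\tfrac n2\log\det(I-2H)\le2nt^2=2m .
\]
Average over an independent $H$ drawn as in \eqref{eq:update}. By Lemma \ref{lem:vol},
\[
\EE\exp(nt\|W\|_{(k)}/4)\le16^{kh}e^{2m}\le e^{5m}.
\]
Markov's inequality completes the proof.
\end{proof}

In \eqref{eq:update} we have $\widetilde\Sigma^{-1}=\Sigma^{-1/2}(I+H)\Sigma^{-1/2}$. Hence, by \eqref{eq:log},
\[
\ell(\widetilde\Sigma)-\ell(\Sigma)=\tfrac n2\{\log\det(I+H)-\langle I-N,H\rangle\}\ge\tfrac n2\{\langle N,H\rangle-t^2\}.
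\]
If $m\le n/4$, Lemma \ref{lem:vol} shows that with probability at least $16^{-kh}$ over $(X_1,X_2)$,
\begin{equation}\label{eq:gain}
\ell(\widetilde\Sigma)-\ell(\Sigma)\ge\frac{\sqrt{nm}}8\|PNP\|_{(k)}-\frac m2 .
\end{equation}

\begin{lemma}\label{lem:score}
Let $\Sigma\in\cL_x$ and let $T\supset S$ have size $h\ge1$. Let $k,m\ge1$ be integers with $kh+f(h)+x\le m\le n/4$. Then
\[
\|N_{TT}\|_{(k)}\le C\sqrt{m/n}+4\|\widetilde E_T\|_{(k)} .
\]
\end{lemma}

\begin{proof}
Consider the moves M1 with these values of $T,k,m$ for which \eqref{eq:gain} holds. They have $Q$-probability at least $\frac14e^{-2f(h)}2^{-k-m}16^{-kh}\ge e^{-Cm}$. Let $\Sigma'$ be the resulting state.

Since $T\supset S$, we have $S(\Sigma')\subset T$. Moreover,
\[
\ran(\Sigma'-I)\subset\ran(\widetilde\Sigma^{-1}-I)\subset\ran(\Sigma-I)+\ran(\Sigma^{-1/2}H),
\]
and the last space is a subspace of $\R^T$ of dimension at most $2k$. By (P1) and (P2), the penalty increases by at most $f(h)+2\alpha kh\le Cm$.

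It remains to bound the likelihood lost by raising the eigenvalues. We have $(\Sigma')^{-1}=\widetilde\Sigma^{-1}-\Gamma$, where $\Gamma=(\widetilde\Sigma^{-1}-I)_+$ is supported on $T\times T$. The quadratic form of $H$ vanishes on $\ker X_1^\top$, so $H_+$ has rank at most $k$. Since $\Sigma\succeq I$, we have $\widetilde\Sigma^{-1}-I\preceq\Sigma^{-1/2}H_+\Sigma^{-1/2}$. Weyl's monotonicity theorem gives $\rank\Gamma\le k$ and $\|\Gamma\|_\F\le t$. Therefore
\[
\ell(\Sigma')-\ell(\widetilde\Sigma)=\tfrac n2\{\langle\hS,\Gamma\rangle-\log\det(I+\Gamma)\}
\ge\tfrac n2\langle\hS-I,\Gamma\rangle\ge-\tfrac{nt}2\|(\hS_{TT}-I)_-\|_{(k)} .
\]
The matrix $\hS_{TT}$ has the same eigenvalues as $(I+\widetilde E_T)^{1/2}\Sigma_{0,TT}(I+\widetilde E_T)^{1/2}\succeq I+\widetilde E_T$. Hence $\|(\hS_{TT}-I)_-\|_{(k)}\le\|\widetilde E_T\|_{(k)}$. Since $nt=\sqrt{nm}$, inequality \eqref{eq:cert} now yields
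\[
\frac{\sqrt{nm}}8\big(\|N_{TT}\|_{(k)}-4\|\widetilde E_T\|_{(k)}\big)\le Cm .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:supp}
With $\PP$-probability at least $1-8e^{-2f(s)}$, we have $f(|S|)\le5f(s)$ and $|S|\le20s$.
\end{lemma}

\begin{proof}
Let $\Lambda(\Sigma)=e^{\ell(\Sigma)-\ell(\Sigma_0)}$. Let $\mathcal F_0$ be generated by the coordinates of the data that lie in $S_0$. Both $\Sigma_0$ and $\Sigma_{|S_0}$ agree with $I$ outside $S_0\times S_0$. So $\Lambda(\Sigma_{|S_0})$ is the likelihood ratio of $\Sigma$ to $\Sigma_0$ based on these coordinates alone, and
\[
\EE_0\{\Lambda(\Sigma)\mid\mathcal F_0\}=\Lambda(\Sigma_{|S_0}).
\]
Move M3 with $T=S_0$ has probability at least $\frac14e^{-2f(s)}$. By (P1), $\pen(\Sigma_{|S_0})\le f(s)+\alpha\psi(\Sigma)$. Thus $G\ge\frac12GQ$ gives
\[
\int\Lambda e^{-\pen}\,dG\ge\tfrac18e^{-3f(s)}D_0,\qquad D_0=\int\Lambda(\Sigma_{|S_0})\,e^{-\alpha\psi(\Sigma)}\,G(d\Sigma).
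\]
The variable $D_0$ is positive, finite and $\mathcal F_0$-measurable. Conditioning on $\mathcal F_0$, we obtain
\[
\EE_0\int e^{f(|S|)}\,d\Pi(\cdot\mid\bY)\le8e^{3f(s)}\,\EE_0\frac{\int\Lambda e^{-\alpha\psi}\,dG}{D_0}=8e^{3f(s)} .
\]
Markov's inequality gives the first claim. If $|S|=us$ with $u\ge1$, then $\log(ep/s)\ge1+\log u$, and so $f(|S|)/f(s)\ge u/(1+\log u)$. This exceeds $5$ when $u>20$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:approx}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $x=2f(s)$ and $m=\lceil50f(s)\rceil$. By \eqref{eq:sum}, at most $e^{12f(s)}$ nonempty sets $R$ have $f(|R|)\le6f(s)$. If such a set has $|R|\le21s$, then $L|R|\le42f(s)\le m$. By Lemma \ref{lem:noise}, all these sets satisfy $\|E_{RR}\|_{(L)}\le24\sqrt{m/n}$, except with probability $e^{-38f(s)}$. Let $\cG$ be the intersection of this event, the event of Lemma \ref{lem:supp}, and $\{\Sigma\in\cL_x\}$. Then $\PP(\cG^c)\le10e^{-2f(s)}$.

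On $\cG$, put $T=S\cup S_0$. Then $|T|\le21s$ and $f(|T|)\le6f(s)$, so $L|T|+f(|T|)+x\le m$. Lemma \ref{lem:score} gives
\begin{equation}\label{eq:NE}
\|N_{TT}\|_{(L)}+\|E_{TT}\|_{(L)}\le C\eps .
\end{equation}
The matrix $\Delta$ vanishes outside $T\times T$. With $B=\Sigma_{0,TT}^{-1/2}\Sigma_{TT}^{1/2}$, we have $BB^\top=I+\Delta_{TT}$ and $B(I-N_{TT})B^\top=I+E_{TT}$. Hence
\[
\Delta_{TT}=E_{TT}+BN_{TT}B^\top .
\]
It follows that $\|\Delta\|\le\|E_{TT}\|+(1+\|\Delta\|)\|N_{TT}\|$. For small $c$, this and \eqref{eq:NE} imply $\|\Delta\|\le1$. Therefore $\|\Delta\|_{(L)}\le\|E_{TT}\|_{(L)}+2\|N_{TT}\|_{(L)}\le C\eps$.
\end{proof}

We keep the event $\cG$ and the set $T=S\cup S_0$ in Sections \ref{sec:pf-frob} and \ref{sec:pf-app}. We take $c$ so small that $\|\Delta\|\le1/4$ on $\cG$. By \eqref{eq:kyfan}, on $\cG$,
\begin{equation}\label{eq:allk}
\|\Delta\|_{(k)}^2\le C\{ks+f(s)\}/n\qquad\text{for all }k\ge1 .
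\end{equation}
If $P_0z=0$, then $\Sigma_0^{1/2}z=z$ and so $z^\top(\Sigma-I)z=z^\top\Delta z$. The Courant--Fischer theorem gives
\begin{equation}\label{eq:extra}
a_{r+j}\le\sigma_j(\Delta)\qquad(1\le j\le p-r).
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:approx}]
Let $\Xi=\Sigma_1^{-1/2}\Sigma_0\Sigma_1^{-1/2}-I$, so that $\|\Xi\|_\F\le\eps\le1/2$. Under $\Sigma_1$, the likelihood ratio of $\Sigma_0$ to $\Sigma_1$ has second moment
\[
\det(I-\Xi^2)^{-n/2}\le e^{n\eps^2}=e^{f(s)} .
\]
Apply Theorem \ref{thm:main} with truth $\Sigma_1$, and then the Cauchy--Schwarz inequality. Under $\Sigma_0$, we get $\|\Sigma_1^{-1/2}\Sigma\Sigma_1^{-1/2}-I\|\le C\eps$ except with probability $Ce^{-f(s)/2}$. The claim follows because $\|\Xi\|\le\eps$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:frob}}\label{sec:pf-frob}

For nonempty $R\subset[p]$, let $k_R=\lceil3\log(ep/|R|)\rceil$. Then $3f(|R|)\le k_R|R|\le4f(|R|)$. Let $\mathcal N$ be the event that
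\[
\max\{\|E_{RR}\|_{(k_R)},\ \|\widetilde E_R\|_{(k_R)}\}\le24\sqrt{k_R|R|/n}\qquad\text{whenever }0<f(|R|)\le6f(s).
\]
By Lemma \ref{lem:noise} and \eqref{eq:sum}, $\PP(\mathcal N^c)\le2\sum_Re^{-3f(|R|)}\le1/p$. On $\mathcal N$, \eqref{eq:kyfan} shows that for these $R$ and all $k$,
\begin{equation}\label{eq:Nk}
n\|E_{RR}\|_{(k)}^2\le576\{k|R|+4f(|R|)\}.
\end{equation}

\begin{lemma}\label{lem:stair}
On $\cG\cap\mathcal N$, every subspace $\cU\subset\R^T$, with projection $P$, satisfies
\[
n\|PEP\|_\F^2\le2304\,\psi(\cU)+Cf(s).
\]
\end{lemma}

\begin{proof}
Take an optimal staircase inside $T$. Apply the Gram--Schmidt process and discard dependent vectors. Since the sets $R_i$ are nested, this gives orthonormal vectors $z_i\in\R^{R_i}$ whose span contains $\cU$, with $\sum_i|R_i|\le\psi(\cU)$.

Group the indices according to $2^{l-1}<|R_i|\le2^l$, $l\ge0$. For each nonempty group, let $k_l$ be its size, $R^l$ its largest set, and $Z_l$ the matrix of its vectors. The columns of all $Z_{l'}$ with $l'\le l$ are orthonormal and lie in $\R^{R^l}$. By the symmetry of $E$,
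\[
\|PEP\|_\F^2\le2\sum_l\sum_{l'\le l}\|Z_{l'}^\top EZ_l\|_\F^2\le2\sum_l\|E_{R^lR^l}\|_{(k_l)}^2 .
\]
Now apply \eqref{eq:Nk}. We have $\sum_lk_l|R^l|\le2\psi(\cU)$. Also, with $h=|T|$ and $h_l=|R^l|$, we have $f(h_l)\le h_l\log(ep/h)+\sqrt{hh_l}$. The $h_l\le h$ lie in distinct dyadic intervals, so $\sum_lf(h_l)\le Cf(h)\le Cf(s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:frob}]
Work on $\cG\cap\mathcal N$. Let $F$ be the projection onto the span of the $v_i$ with $i>r$ and $a_i>0$. Put
\[
\Gamma=\sum_{i>r}\gamma_iv_iv_i^\top,\qquad\gamma_i=\frac{a_i}{1+a_i}.
\]
Then $(\Sigma^{[r]})^{-1}=\Sigma^{-1}+\Gamma$. Since $-\log(1-\gamma)\ge\gamma+\gamma^2/2$ for $0\le\gamma<1$,
\[
\ell(\Sigma^{[r]})-\ell(\Sigma)\ge\tfrac n2\big\{\tfrac12\|\Gamma\|_\F^2-\langle\hS-I,\Gamma\rangle\big\}.
\]
Move M4 with $k=r$ has probability $2^{-r-2}$. It does not enlarge the support, and $\psi(\Sigma^{[r]})\le r|S|\le20rs$. So \eqref{eq:cert} gives
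\begin{equation}\label{eq:del}
\tfrac n4\|\Gamma\|_\F^2+\alpha\psi(\Sigma)\le\tfrac n2\langle\hS-I,\Gamma\rangle+C\{rs+f(s)\}.
\end{equation}

We split $\hS-I=(\Sigma_0-I)+(\hS-\Sigma_0)$. By \eqref{eq:extra}, $a_i\le1$ for $i>r$. Together with $\Sigma_0\preceq2\Sigma$, this gives $\|\Sigma_0^{1/2}F\|^2\le4$. The matrix
\[
F(\Sigma_0-I)F=F(\Sigma-I)F-F\Sigma_0^{1/2}\Delta\Sigma_0^{1/2}F
\]
has rank at most $r$, so its Frobenius norm equals its $\|\cdot\|_{(r)}$ norm. By \eqref{eq:extra}, this is at most $5\|\Delta\|_{(r)}$. Hence $\langle\Sigma_0-I,\Gamma\rangle\le5\|\Delta\|_{(r)}\|\Gamma\|_\F$.

Next, $\langle\hS-\Sigma_0,\Gamma\rangle=\langle E,\Sigma_0^{1/2}\Gamma\Sigma_0^{1/2}\rangle$. The matrix $\Sigma_0^{1/2}\Gamma\Sigma_0^{1/2}$ has Frobenius norm at most $4\|\Gamma\|_\F$. Its range lies in
\[
\cU=\ran(\Sigma-I)+\ran(\Sigma_0-I)\subset\R^T,
\]
and $\psi(\cU)\le\psi(\Sigma)+21rs$ by (P2). With $P$ the projection onto $\cU$, we obtain
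\[
\langle\hS-I,\Gamma\rangle\le\|\Gamma\|_\F\big(5\|\Delta\|_{(r)}+4\|PEP\|_\F\big)
\le\tfrac14\|\Gamma\|_\F^2+50\|\Delta\|_{(r)}^2+32\|PEP\|_\F^2 .
\]
Insert this in \eqref{eq:del}, and use \eqref{eq:allk} and Lemma \ref{lem:stair}. The result is
\[
\tfrac n8\|\Gamma\|_\F^2+(\alpha-36864)\,\psi(\Sigma)\le C\{rs+f(s)\}.
\]
This proves the bound on $\psi(\Sigma)$.

The matrix $\Delta$ differs from a matrix of rank at most $2r$ by $\Sigma_0^{-1/2}(\Sigma-\Sigma^{[r]})\Sigma_0^{-1/2}$, whose Frobenius norm is at most $2\|\Gamma\|_\F$. By the Eckart--Young theorem and \eqref{eq:allk},
\[
\|\Delta\|_\F^2\le\|\Delta\|_{(2r)}^2+4\|\Gamma\|_\F^2\le C(r+L)s/n .
\]
Finally, $\sigma_L(\Delta)\le\|\Delta\|_{(L)}/\sqrt L\le C\sqrt{s/n}$. So for $q\in[2,\infty]$,
\begin{equation}\label{eq:interp}
\|\Delta\|_{S_q}\le\|\Delta\|_{(L)}+\sigma_L(\Delta)^{1-2/q}\|\Delta\|_\F^{2/q}\le C\eps+C(r+L)^{1/q}\sqrt{s/n}.
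\end{equation}
Since $L^{1/q}\sqrt{s/n}\le\sqrt2\,\eps$, the theorem follows.
\end{proof}

\subsection{Proofs for Section \ref{sec:app}}\label{sec:pf-app}

\begin{proof}[Proof of Theorem \ref{thm:cov}]
Let $m=\lceil r+x\rceil\le3f(s)$. By Lemma \ref{lem:noise}, $\|P_0EP_0\|\le24\sqrt{m/n}$ except with probability $e^{-x}$. Work on the intersection of this event with $\cG$ and $\{\Sigma\in\cL_x\}$.

Let $P$ be the projection onto the span $\cU$ of the $v_i$ with $i\le r$ and $a_i>1$. We claim that
\[
\|PNP\|\le C\sqrt{m/n}.
\]
This is trivial if $\cU=\{0\}$. Otherwise, consider the moves M2 with $k=r$ and this $m$. The matrix $\widetilde\Sigma^{-1}$ leaves $\cU$ invariant, is at most $\frac34I$ on $\cU$, and equals $\Sigma^{-1}$ on $\cU^\perp$. So no eigenvalue is raised, and neither $\ran(\Sigma-I)$ nor the penalty changes. The moves that satisfy \eqref{eq:gain} with width one have probability at least $\frac142^{-r-m}16^{-r}$. The claim now follows from \eqref{eq:cert}.

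By \eqref{eq:extra}, $\|\Sigma^{1/2}(I-P)\|^2\le2$. Also $\|\Sigma\|\le2(1+\lambda_1)$. Expand $\Sigma_{TT}-\hS_{TT}=\Sigma_{TT}^{1/2}N_{TT}\Sigma_{TT}^{1/2}$ in blocks according to $P$ and $I-P$. This gives
\[
\|\Sigma_{TT}-\hS_{TT}\|\le2(1+\lambda_1)\|PNP\|+6\sqrt{1+\lambda_1}\,\|N_{TT}\| .
\]
In the same way, using $P_0$,
\[
\|\hS_{TT}-\Sigma_{0,TT}\|\le(1+\lambda_1)\|P_0EP_0\|+3\sqrt{1+\lambda_1}\,\|E_{TT}\| .
\]
Since $\Sigma-\Sigma_0$ is supported on $T\times T$, the theorem follows from \eqref{eq:NE} and $\sqrt{m/n}\le2\eps$.
\end{proof}

The next lemma is a relative perturbation bound in the spirit of \citet{L98}.

\begin{lemma}\label{lem:sin}
If $\lambda_r>0$ and $\|\Delta\|\le1/4$, then $\sigma_{2j-1}\{(I-P_0)V\}\le2\sqrt2\,\kappa\,\sigma_j(\Delta)$ for all $j\ge1$.
\end{lemma}

\begin{proof}
We may assume $2j-1\le r$. Let $\delta=\sigma_j(\Delta)$. If $\delta>\lambda_r/\{2(1+\lambda_r)\}$, then $\lambda_r<1$ and $2\sqrt2\kappa\delta>1$, so there is nothing to prove.

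Otherwise, consider the vectors $z\in\ran P_0$ for which $\Sigma_0^{1/2}z$ is orthogonal to $j-1$ eigenvectors of $\Delta$ with the largest absolute eigenvalues. They form a space of dimension at least $r-j+1$, on which
\[
z^\top\Sigma z\ge(1-\delta)(1+\lambda_r)\|z\|^2\ge(1+\lambda_r/2)\|z\|^2 .
\]
Let $V_1$ consist of the first $r-j+1$ columns of $V$. Then $\Sigma V_1=V_1D$ for a diagonal $D\succeq(1+\lambda_r/2)I$. Since $(I-P_0)\Sigma=(I-P_0)(I+\Delta\Sigma_0^{1/2})$, we get
\[
(I-P_0)V_1=(I-P_0)\,\Delta\,(\Sigma_0^{1/2}\Sigma^{-1/2})\,V_1\,D^{1/2}(D-I)^{-1}.
\]
Here $\|\Sigma_0^{1/2}\Sigma^{-1/2}\|^2=\|(I+\Delta)^{-1}\|\le2$ and $\|D^{1/2}(D-I)^{-1}\|\le2\kappa$. So $\sigma_j\{(I-P_0)V_1\}\le2\sqrt2\kappa\delta$. Appending the remaining $j-1$ columns of $V$ shifts the index by at most $j-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sub}]
On $\cG$, Lemma \ref{lem:sin} gives $\|\sin\Theta(V,V_0)\|_{(k)}\le4\kappa\|\Delta\|_{(k)}$ for all $k$. Take $k=L$ and $k=r$, the latter being the Frobenius norm on the left. Then use \eqref{eq:allk} and interpolate as in \eqref{eq:interp}.
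\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
Let $x=\log(ep)$, and work on $\cG\cap\mathcal N\cap\{\Sigma\in\cL_x\}$. Suppose $S\neq\emptyset$. Apply Lemma \ref{lem:score} to the set $S$, with $k=1$ and $m=\lceil3f(|S|)\rceil$. Together with the definition of $\mathcal N$, it gives
\[
\|N_{SS}\|+\|\widetilde E_S\|\le C\sqrt{f(|S|)/n}\le1/2 .
\]
Hence
\[
\Sigma_{SS}\preceq\frac{\hS_{SS}}{1-\|N_{SS}\|}\preceq\frac{1+\|\widetilde E_S\|}{1-\|N_{SS}\|}\,\Sigma_{0,SS}.
\]
At most $r$ eigenvalues of $\Sigma_{0,SS}$ exceed one, so $\widehat r(\Sigma)\le r$ for a suitable $C_1$. This is also true if $S=\emptyset$. On the other hand, $a_r\ge\lambda_r-(1+\lambda_r)\|\Delta\|\ge\frac34\lambda_r-C\eps$. If $\lambda_r/\eps$ exceeds a large constant, then $a_r>C_1\sqrt5\,\eps\ge C_1\sqrt{f(|S|)/n}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}

In this proof, constants depend only on $K$, and we take $C_0\ge400$. Let $T=\{r+1,\dots,s\}$, so that $|T|\ge s/2$. Let $e_j$ be the coordinate vectors, and set
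\[
\delta^2=\frac{rs\log n}{400\,n},\qquad u=|T|^{-1/2}\sum_{j\in T}e_j,\qquad
V_0=\big[\sqrt{1-\delta^2}\,e_1+\delta u,\ e_2,\dots,e_r\big].
\]
Then $\delta\le1/20$ and $\delta/r\ge n^{-1/2}$. Take $\Sigma_0=I+V_0V_0^\top$. Let $\Sigma_*=I+\sum_{j\le r}e_je_j^\top$ and $\mathcal K=\{\Sigma:\|\Sigma-\Sigma_*\|_\F\le\delta\}$.

\emph{Step 1: reduction to prior masses.} Since $\|\Sigma_0-\Sigma_*\|_\F=\sqrt2\delta$, we have $\|\Sigma-\Sigma_0\|_\F^2\le6\delta^2$ on $\mathcal K$. For $\Sigma\in\mathcal K\cap\mathscr S$, bounding the Kullback--Leibler divergence by its symmetrization gives
\[
\EE_0\{\ell(\Sigma_0)-\ell(\Sigma)\}\le\tfrac n2\|\Sigma^{-1/2}(\Sigma-\Sigma_0)\Sigma_0^{-1/2}\|_\F^2\le3n\delta^2 .
\]
The variance of $\ell(\Sigma_0)-\ell(\Sigma)$ is $\frac n2\|\Sigma_0^{1/2}\Sigma^{-1}(\Sigma-\Sigma_0)\Sigma_0^{-1/2}\|_\F^2\le6n\delta^2$. By Jensen's and Chebyshev's inequalities, $\int e^{\ell-\ell(\Sigma_0)}d\Pi\ge\Pi(\mathcal K)e^{-4n\delta^2}$ except with probability $6/(n\delta^2)$. By Fubini's theorem, every measurable set $\mathcal B$ then satisfies
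\begin{equation}\label{eq:castillo}
\EE_0\Pi(\mathcal B\mid\bY)\le\frac{2400}{rs\log n}+n^{rs/100}\,\frac{\Pi(\mathcal B)}{\Pi(\mathcal K)} .
\end{equation}

\emph{Step 2: the mass of $\mathcal K$.} Under (a), $\mathcal K$ contains the event that $A=0$ and all entries of $M-I$ are at most $\delta/r$ in absolute value. This event has probability at least $\frac12e^{-4r}(2\delta/r)^{r(r+1)/2}$. Under (b), $\mathcal K$ contains the event that the row support is $[r]$ and the top $r\times r$ block $B_1$ of $B$ is entrywise within $\delta/(3r)$ of $I$. This event has probability at least $p^{-Kr}n^{-Kr^2}\{2\delta/(3r)\}^{r^2}$. In both cases, for large $C_0$,
\[
\Pi(\mathcal K)\ge\exp\{-C(r^2\log n+r\log p)\}\ge n^{-rs/100}.
\]

\emph{Step 3: the mass near the truth.} Let $\mathcal B$ be the event in the theorem, on which the loss is at most $\delta/2$. Let $T'=T\setminus S(\Sigma)$. If $T'\neq\emptyset$, the unit vector $z=|T'|^{-1/2}\sum_{j\in T'}e_j$ satisfies $(\Sigma-I)z=0$. So both losses are at least $\|V_0^\top z\|=\delta\sqrt{|T'|/|T|}$. Hence $|T'|\le|T|/4$ on $\mathcal B$.

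Under (a), this forces $A$ to have at least $s/4$ nonzero rows. So $\Pi(\mathcal B)\le2n^{-rs/4}$.

Under (b), let $B_T$ consist of the rows of $B$ in $T$. On $\mathcal B$,
\[
B_1B_1^\top\succeq(1-\delta^2-\delta/2)I\succeq\tfrac9{16}I,\qquad\|B_TB_1^\top\|\le\tfrac32\delta .
\]
Thus $\|B_T\|\le2\delta$ and $\|B_T\|_\F^2\le4r\delta^2$. At most $|T|/4$ rows of $B_T$ have norm larger than $\rho=4\delta\sqrt{r/|T|}$. So at least $|T|/2$ of its rows are nonzero and have norm at most $\rho$. The $g$-probability of the ball of radius $\rho$ is at most
\[
K^r(2\pi e/r)^{r/2}\rho^r=\big(4K\sqrt{2\pi e}\;\delta/\sqrt{|T|}\big)^r\le n^{-r/5}
\]
for large $n$, because $r^2\log n\le n$ implies $\delta^2/|T|\le\sqrt{\log n/n}$. Conditioning on the support and taking a union bound over subsets of $T$, we get $\Pi(\mathcal B)\le2^sn^{-rs/20}$.

In both cases $\Pi(\mathcal B)\le n^{-rs/25}$ for large $n$. The last term in \eqref{eq:castillo} is then at most $n^{-rs/50}$, which proves the theorem.\qed

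\begin{thebibliography}{99}\small
\bibitem[Berthet and Rigollet(2013)]{BR13} Berthet, Q. and Rigollet, P. (2013). Complexity theoretic lower bounds for sparse principal component detection. \emph{Proc. 26th Conference on Learning Theory}.
\bibitem[Cai et al.(2013)]{CMW13} Cai, T. T., Ma, Z. and Wu, Y. (2013). Sparse PCA: optimal rates and adaptive estimation. \emph{Ann. Statist.} 41, 3074--3110.
\bibitem[Cai et al.(2015)]{CMW15} Cai, T. T., Ma, Z. and Wu, Y. (2015). Optimal estimation and rank detection for sparse spiked covariance matrices. \emph{Probab. Theory Related Fields} 161, 781--815.
\bibitem[Cand\`es and Tao(2007)]{CT07} Cand\`es, E. and Tao, T. (2007). The Dantzig selector: statistical estimation when $p$ is much larger than $n$. \emph{Ann. Statist.} 35, 2313--2351.
\bibitem[Castillo(2008)]{C08} Castillo, I. (2008). Lower bounds for posterior rates with Gaussian process priors. \emph{Electron. J. Stat.} 2, 1281--1299.
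\bibitem[Castillo(2014)]{C14} Castillo, I. (2014). On Bayesian supremum norm contraction rates. \emph{Ann. Statist.} 42, 2058--2091.
\bibitem[Castillo and van der Vaart(2012)]{CV12} Castillo, I. and van der Vaart, A. (2012). Needles and straw in a haystack: posterior concentration for possibly sparse sequences. \emph{Ann. Statist.} 40, 2069--2101.
\bibitem[Gao and Zhou(2015)]{GZ15} Gao, C. and Zhou, H. H. (2015). Rate-optimal posterior contraction for sparse PCA. \emph{Ann. Statist.} 43, 785--818.
\bibitem[Ghosal et al.(2000)]{GGV00} Ghosal, S., Ghosh, J. K. and van der Vaart, A. W. (2000). Convergence rates of posterior distributions. \emph{Ann. Statist.} 28, 500--531.
\bibitem[Gin\'e and Nickl(2011)]{GN11} Gin\'e, E. and Nickl, R. (2011). Rates of contraction for posterior distributions in $L^r$-metrics, $1\le r\le\infty$. \emph{Ann. Statist.} 39, 2883--2911.
\bibitem[Hoffmann et al.(2015)]{HRS15} Hoffmann, M., Rousseau, J. and Schmidt-Hieber, J. (2015). On adaptive posterior concentration rates. \emph{Ann. Statist.} 43, 2259--2295.
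\bibitem[Johnstone and Lu(2009)]{JL09} Johnstone, I. M. and Lu, A. Y. (2009). On consistency and sparsity for principal components analysis in high dimensions. \emph{J. Amer. Statist. Assoc.} 104, 682--693.
\bibitem[Li(1998)]{L98} Li, R.-C. (1998). Relative perturbation theory: II. Eigenspace and singular subspace variations. \emph{SIAM J. Matrix Anal. Appl.} 20, 471--492.
\bibitem[Maleki et al.(2026)]{M26} Maleki, A., Sen, S., Balakrishnan, S., et al. (2026). High-dimensional statistics: reflections on progress and open problems. arXiv:2605.05076.
\bibitem[Ning and Ning(2021)]{NN21} Ning, B. Y.-C. and Ning, N. (2021). Spike and slab Bayesian sparse principal component analysis. arXiv:2102.00305.
\bibitem[Ohn et al.(2023)]{OLK23} Ohn, I., Lin, L. and Kim, Y. (2023). A Bayesian sparse factor model with adaptive posterior concentration. arXiv:2305.18488.
\bibitem[Pati et al.(2014)]{P14} Pati, D., Bhattacharya, A., Pillai, N. S. and Dunson, D. (2014). Posterior contraction in sparse Bayesian factor models for massive covariance matrices. \emph{Ann. Statist.} 42, 1102--1130.
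\bibitem[Vu and Lei(2013)]{VL13} Vu, V. Q. and Lei, J. (2013). Minimax sparse principal subspace estimation in high dimensions. \emph{Ann. Statist.} 41, 2905--2947.
\bibitem[Wei(1991)]{W91} Wei, V. K. (1991). Generalized Hamming weights for linear codes. \emph{IEEE Trans. Inform. Theory} 37, 1412--1418.
\bibitem[Xie(2021)]{X21} Xie, F. (2021). Euclidean representation of low-rank matrices and its statistical applications. arXiv:2103.04220.
\bibitem[Xie(2024)]{X24} Xie, F. (2024). Spectral norm posterior contraction in Bayesian sparse spiked covariance matrix model. \emph{Electron. J. Stat.} 18, 5198--5257.
\bibitem[Xie et al.(2018)]{XXPC18} Xie, F., Xu, Y., Priebe, C. E. and Cape, J. (2018). Bayesian estimation of sparse spiked covariance matrices in high dimensions. arXiv:1808.07433.
\end{thebibliography}

\end{document}
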